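\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Multi-bump solutions on lattices]{A short proof of the Li--Wei--Xu
theorem on multi-bump solutions on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Wei and Xu proved that $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$, with $K$
periodic and suitably flat at a critical point, has positive solutions with
bumps along finite or infinite $k$-dimensional lattices if $k<\frac{n-2}{2}$,
and that this bound on $k$ is sharp. We give short proofs of both statements.
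For existence, a partition of unity turns the equation into a system of
one-bump equations, which is solved by a single application of the
Schauder--Tychonoff theorem. No multi-bump linear theory is needed, and the
error estimate is sharper. For nonexistence, a direct argument replaces the
local energy bound and the theory of isolated simple blow up points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the critical semilinear equation
\begin{equation}\label{eq}
-\Delta u=K(x)u^{p},\quad u>0\quad\mbox{in }\R^n,\qquad p=\frac{n+2}{n-2}.
\end{equation}
We write $\alpha=\frac{n-2}{2}$ and $\br{y}=1+|y|$. By the theorem of
Caffarelli--Gidas--Spruck \cite{CGS}, the $C^2$ solutions for $K\equiv1$ and
$n\ge3$ are exactly the bubbles
\begin{equation}\label{bubble}
\sigma_{P,\Lambda}(x)=\kappa\Big(\frac{\Lambda}{1+\Lambda^2|x-P|^2}\Big)^{\alpha},
\qquad \kappa=(n(n-2))^{\alpha/2},
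\end{equation}
with $P\in\R^n$ and $\Lambda>0$.

For periodic $K$, solutions with finitely many bumps go back to Li
\cite{L93,L95}. For radial $K$, Wei and Yan \cite{WY} placed a large number
of bumps on a circle. Li, Wei and Xu \cite{LWX} obtained estimates that are
uniform in the number of bumps, and hence solutions with infinitely many
bumps, under the following conditions.
\begin{enumerate}
\item[{\bf (H1)}] $0<\inf K\le\sup K<\infty$.
\item[{\bf (H2)}] $K$ is $C^1$ and has period $1$ in each of $x_1,\dots,x_k$.
\item[{\bf (H3)}] There are $\beta\in(n-2,n)$ and nonzero $a_1,\dots,a_n$
with negative sum such that, as $x\to0$,
$$
K(x)=K(0)+K_0(x)+o(|x|^\beta),\qquad K_0(x)=\sum_{s=1}^n a_s|x_s|^\beta .
$$
\end{enumerate}
They also assume bounds on the derivatives of the remainder in (H3), which we
shall not need. Multiplying $u$ by a constant, we normalize $K(0)=1$. Our
purpose is to give a simple proof of their result, which in outline reads as
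follows.

\medskip\noindent
{\bf Main Theorem} (\cite{LWX}). {\em If $n\ge5$ and $1\le k<\frac{n-2}{2}$,
then \eqref{eq} has solutions with bumps near the points of a finite or
infinite $k$-dimensional lattice, once the spacing exceeds a threshold
independent of the number of points. If $k\ge\frac{n-2}{2}$, an infinite
lattice of bumps is impossible.}
\medskip

We now make this precise. Identify $\R^k$ with $\R^k\times\{0\}\subset\R^n$.
For $0\le\nu\le k$ let $\R^k_\nu=\{x\in\R^k: x_1,\dots,x_\nu\ge0\}$. Call a
nonempty set $Y\subset\Z^k$ {\em $D$-admissible} if each of its points lies
within distance $D$ of another of its points. The lattices of \cite{LWX},
\begin{equation}\label{lattices}
\Z^k\cap[0,m]^k\quad(m\ge1)\qquad\mbox{and}\qquad
\Z^k\cap\R^k_\nu\quad(0\le\nu\le k),
\end{equation}
are all $1$-admissible. For a positive integer $l$ and $i\in Y$ put
$$
\lambda=l^{\frac{n-2}{\beta-n+2}},\qquad X^i=\lambda l\,i,\qquad
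S_\lambda u(y)=\lambda^{-\alpha}u(y/\lambda),
$$
and let
$$
w(y)=\min\big\{\lambda^{-\beta}\br{y}^{\beta-n},\ \lambda^{-2}\br{y}^{2-n}\big\}.
$$

\begin{Theorem}\label{T1}
Let $n\ge5$, $1\le k<\frac{n-2}{2}$, $D\ge1$, and assume {\rm(H1)--(H3)}.
There are positive constants $l_0,C,C_1,C_2$, depending only on $K,n,D$, with
the following property. For every integer $l\ge l_0$ and every $D$-admissible
$Y$, finite or infinite, there are $P^i\in B_{1/2}(X^i)$,
$\Lambda_i\in(C_1,C_2)$ and a $C^2$ solution $u$ of \eqref{eq} such that
\begin{equation}\label{main}
|S_\lambda u(y)-W(y)|\le C\sum_{i\in Y}w(y-X^i),\qquad
W=\sum_{i\in Y}\sigma_{P^i,\Lambda_i}.
\end{equation}
Moreover $\sup_i|P^i-X^i|\to0$ as $l\to\infty$, uniformly in $Y$.
\end{Theorem}

In \cite{LWX} the error is measured in the norm
$$
\|\phi\|_*=\sup_y\frac{|\phi(y)|}{\gamma(y)\sum_i\br{y-X^i}^{-\alpha-\tau}},
\qquad
\gamma(y)=\min\Big\{1,\min_i\Big(\frac{\br{y-X^i}}{\lambda}\Big)^{\tau-1}\Big\}.
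$$

\begin{Theorem}\label{T2}
For every $\tau\in[1,\frac{n-2}{2}]$, the solutions of Theorem \ref{T1} satisfy
$$
\|S_\lambda u-W\|_*\le C\lambda^{\tau-\frac{n+2}{2}}.
$$
\end{Theorem}

\begin{remark}
For the sets \eqref{lattices} this gives Theorems 1 and 2 of \cite{LWX}, with
their range $k\le\tau<\tau_0$ valid for $\tau_0=\frac{n-2}{2}$.
\end{remark}

When $Y=\Z^k\cap\R^k_\nu$, the solutions we construct satisfy
\begin{equation}\label{bumps}
\inf_{x\in\R^k_\nu}\ \sup_{B_R(x)}u>0\qquad\mbox{for some }R>0.
\end{equation}
The converse uses Li's flatness condition $(*)_\beta$ from \cite{L95}. It
requires that $\nabla K$ be bounded and, if $\beta\ge2$, that
$K\in C^{[\beta]-1,1}_{loc}$ with
$|\nabla^sK|\le C|\nabla K|^{\frac{\beta-s}{\beta-1}}$ in $\R^n$ for
$2\le s\le[\beta]$. The next statement is Theorem 3 of \cite{LWX}.

\begin{Theorem}\label{T3}
Let $n\ge3$ and $\frac{n-2}{2}\le k\le n$. Let $K\in C^1(\R^n)$ be positive,
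periodic in every variable, and satisfy $(*)_\beta$ for some $\beta>n-2$. Then
\eqref{bumps} fails for every $C^2$ solution of \eqref{eq} and every
$0\le\nu\le k$.
\end{Theorem}

Let us compare our proofs with the earlier ones. The construction in
\cite{LWX} inverts the operator linearized at $W$, uniformly in the number of
bumps. It then solves for the correction by the implicit function theorem,
inverts the Hessian of a reduced functional, and reaches infinite lattices by
a limit. Deng, Lin and Yan \cite{DLY} and Guo, Peng and Yan \cite{GPY} went on
to prove local uniqueness and periodicity. The paper \cite{GPY} also gives a
shorter version of the construction, which already allows general subsets of
$\Z^k$. Guo and Yan \cite{GY} found a simpler route to periodic solutions, by
solving a one-bump problem with periodic boundary conditions. That approach
does not apply to the finite lattices or the half-lattices in \eqref{lattices}.

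We instead choose a partition of unity $\{\chi_i\}$ and solve, after rescaling,
$$
-\Delta u_i=\chi_iK\Big(\sum_ju_j\Big)^p,\qquad i\in Y.
$$
Each $u_i$ is close to one bubble on all of $\R^n$, so the only operator to
invert is the linearization at $\sigma_{0,1}$, which depends on no parameter.
One pointwise estimate (Proposition \ref{Perr}) controls the correction and,
by dominated convergence, also gives the equations for the centers and scales.
All unknowns are then found together in a product of compact convex sets, where
it makes no difference whether $Y$ is finite. The restriction
$k<\frac{n-2}{2}$ enters through one use of H\"older's inequality.

The proof of Theorem \ref{T3} in \cite{LWX} quotes a local energy bound and the
theory of isolated simple blow up points of \cite{L95}. We use neither. For an
entire solution, the decay estimate needed in the Pohozaev identity follows at
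once from superharmonicity; see \eqref{decay}.

Several ingredients are borrowed. Replacing an equation by a system of
localized ones is the idea of the gluing method of del Pino, Kowalczyk and Wei
\cite{DKW}. H\"older's inequality is applied to sums of bubbles in \cite{WY}.
The comparison of the largest and smallest scales in Lemma \ref{Lsign}, and the
logarithmic gain in Lemma \ref{Lmass}, come from \cite{LWX}. We use the former
as a boundary condition of Poincar\'e--Miranda type. The use of spherical
means, the Pohozaev identity and a closest pair of bumps in Appendix \ref{AB}
is due to Schoen and Li (see \cite{SZ,L95}), and the pair is selected by a
doubling argument as in \cite{PQS}. Apart from textbook tools, we quote only
the classification \eqref{bubble} and the nondegeneracy of a single bubble,
which is stated in Appendix \ref{AA}.

Section \ref{S2} sets up the system and estimates its error. Section \ref{S3}
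solves it and proves Theorems \ref{T1} and \ref{T2}. Section \ref{S4} proves
Theorem \ref{T3}. Appendix \ref{AA} contains the linear theory for one bubble,
and Appendix \ref{AB} the blow up argument.

\section{Reduction to one-bump equations}\label{S2}

In this section and the next, the hypotheses of Theorem \ref{T1} hold, $l$ is
large, and $i,j$ range over $Y$. Put
$$
L=\lambda l,\qquad \eps=\lambda^{-\beta}=L^{2-n},\qquad
K_\lambda=K(\cdot/\lambda),\qquad U=\sigma_{0,1}.
$$
We look for $v=S_\lambda u$, which must solve $-\Delta v=K_\lambda v^p$. The
Newtonian potential of $f$ is denoted by $Gf$. The space of continuous
functions on $\R^n$ vanishing at infinity, with the supremum norm, is denoted
by $\mathcal C_0$.

For $m\ge0$, a ball of radius $2^mL$ contains at most $C2^{mk}$ of the points
$X^j$. Summing over dyadic shells, we get for all $y\in\R^n$ and $b>k$
\begin{equation}\label{sum}
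\sum_{j:\ |y-X^j|\ge L/2}|y-X^j|^{-b}\le C_bL^{-b}.
\end{equation}
Fix $\theta\in(k,\alpha)$ and let $q=n+2-(p-1)\theta$. Since
$(p-1)\alpha=2$, we have
$$
n<q<n+2 .
$$
The balls $\Omega_i=B_{L/2}(X^i)$ are disjoint. Let $\chi_i=1$ on $\Omega_i$,
let $\chi_i=0$ on $\Omega_j$ for $j\ne i$, and let
$$
\chi_i(y)=\frac{|y-X^i|^{-q}}{\sum_j|y-X^j|^{-q}}\qquad
\mbox{for }y\notin\bigcup_j\Omega_j .
$$
Then $\sum_i\chi_i=1$, and $\chi_i$ is continuous off the spheres
$\partial\Omega_j$.

\begin{Lemma}\label{Lholder}
For $y\notin\Omega_i$,
$$
\chi_i(y)\Big(\sum_j\br{y-X^j}^{2-n}\Big)^p\le CL^{q-n-2}|y-X^i|^{-q}.
$$
\end{Lemma}

\begin{proof}
We may assume that $d_j=|y-X^j|\ge L/2$ for all $j$, since otherwise
$\chi_i(y)=0$. As $p(n-2)=q+(p-1)\theta$, H\"older's inequality and
\eqref{sum} give
$$
\Big(\sum_jd_j^{2-n}\Big)^p\le\Big(\sum_jd_j^{-\theta}\Big)^{p-1}\sum_jd_j^{-q}
\le CL^{q-n-2}\sum_jd_j^{-q}.
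$$
Now multiply by $\chi_i(y)$.
\end{proof}

Let $\mathcal R=[\mu_-,\mu_+]\times[-\rho,\rho]^n$. The positive numbers
$\mu_\pm$ and $\rho$ will be fixed in Lemma \ref{Lsign}, independently of $l$
and $Y$. A {\em configuration} is a family $(\mu_i,\xi_i,\phi_i)_{i\in Y}$ with
$$
(\mu_i,\xi_i)\in\mathcal R,\qquad \phi_i\in\mathcal C_0,\qquad
|\phi_i|\le\lambda w .
$$
All constants, and all terms $o(1)$ as $l\to\infty$, will be uniform in $Y$, in
$i$ and in the configuration. From $w\le C\lambda^{-2}U$ and $w\le\eps$ we get
\begin{equation}\label{phi}
|\phi_i|\le C\lambda^{-1}U,\qquad |\phi_i|\le\lambda\eps,\qquad
\phi_i^2\le C\eps U .
\end{equation}

For the $i$-th bump we use the variable $z$ given by
$y=X^i+\mu_i(\xi_i+z)$. Note that $\br z$ and $\br{y-X^i}$ are comparable.
Define
$$
u_i(y)=\mu_i^{-\alpha}(U+\phi_i)(z),\qquad v=\sum_iu_i,\qquad
h_i(z)=\mu_i^\alpha\sum_{j\ne i}u_j(y).
$$
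With $P^i=X^i+\mu_i\xi_i$ and $\Lambda_i=1/\mu_i$, \eqref{phi} gives
\begin{equation}\label{ui}
0<u_i=(1+O(\lambda^{-1}))\,\sigma_{P^i,\Lambda_i}\le C\br{y-X^i}^{2-n}.
\end{equation}
By \eqref{sum}, $v$ is bounded and continuous. It suffices to solve
\begin{equation}\label{system}
u_i=G(\chi_iK_\lambda v^p)\qquad\mbox{for all }i.
\end{equation}
Indeed, summing over $i$ gives $v=G(K_\lambda v^p)$, and since $K\in C^1$,
elliptic regularity makes $v$ a positive $C^2$ solution. Because $U=G(U^p)$,
equation \eqref{system} in the variable $z$ reads
\begin{equation}\label{one}
\phi_i-G(pU^{p-1}\phi_i)=GE_i,
\end{equation}
where
$$
E_i(z)=\chi_i(y)K_\lambda(y)(U+\phi_i+h_i)^p-U^p-pU^{p-1}\phi_i .
$$
We shall compare $E_i$ with
$$
g(z)=\min\big\{\eps\br z^{\beta-n-2},\ \lambda^{q-n-2}\br z^{-q}\big\}.
$$
In both $g$ and $w$, the minimum equals the first entry if $\br z\le\lambda$
and the second if $\br z\ge\lambda$.

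\begin{Proposition}\label{Perr}
There is a constant $C_*$ such that $|E_i|\le C_*g$ in $\R^n$. Uniformly for
$z$ in bounded sets,
\begin{equation}\label{limit}
\eps^{-1}E_i=\mu_i^\beta K_0(z+\xi_i)U^p+p\kappa I_iU^{p-1}+o(1),\qquad
I_i=\sum_{j\ne i}\frac{(\mu_i\mu_j)^\alpha}{|i-j|^{n-2}}.
\end{equation}
\end{Proposition}

\begin{proof}
If $y\notin\Omega_i$, then $\br z\ge L/C\ge\lambda$. By \eqref{phi},
\eqref{ui} and Lemma \ref{Lholder},
$$
|E_i|\le CL^{q-n-2}\br z^{-q}+C\br z^{-n-2}\le Cg .
$$

If $y\in\Omega_i$, then $\br z\le CL$, and \eqref{sum} gives
$0\le h_i\le C\eps\le CU$. So $U+\phi_i+h_i$ is comparable to $U$, and by
Taylor's formula
\begin{equation}\label{taylor}
E_i=(K_\lambda-1)(U+\phi_i+h_i)^p+pU^{p-1}h_i
+O\big(U^{p-2}(\phi_i^2+h_i^2)\big).
\end{equation}
By periodicity $K_\lambda(y)=K(\mu_i(z+\xi_i)/\lambda)$. Hence (H1) and (H3)
bound the first term by $C\min\{\eps\br z^\beta,1\}\br z^{-n-2}\le Cg$. By
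\eqref{phi}, the other terms are bounded by $C\eps U^{p-1}\le C\eps\br z^{-4}$.
This too is at most $Cg$, because $\beta-n-2>-4$ and
$$
\eps\br z^{-4}=L^{2-n}\br z^{q-4}\br z^{-q}\le CL^{q-n-2}\br z^{-q}.
$$

Finally let $z$ stay bounded. By (H3),
$K_\lambda(y)-1=\eps(\mu_i^\beta K_0(z+\xi_i)+o(1))$. By \eqref{ui},
$u_j(y)=(1+o(1))\kappa\mu_j^\alpha(L|i-j|)^{2-n}$ uniformly in $j\ne i$, so
$h_i=\eps(\kappa I_i+o(1))$. Also $\phi_i^2+h_i^2\le C\lambda^2\eps^2=o(\eps)$,
since $\beta>2$. Inserting these in \eqref{taylor} gives \eqref{limit}.
\end{proof}

\section{Solving the reduced problem}\label{S3}

The obstructions to solving \eqref{one} are the functions
\begin{equation}\label{Z}
Z_0=\alpha U+z\cdot\nabla U,\qquad Z_s=-\partial_sU\quad(1\le s\le n),
\end{equation}
which satisfy $|Z_s|\le CU$. Put $a_0=1$ and define $F_i\in\R^{n+1}$ by
$$
F_{i,s}=\frac1{\eps a_s}\int_{\R^n}E_iZ_s\,dz,\qquad 0\le s\le n .
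$$

\begin{Lemma}\label{Lexp}
We have
$$
F_{i,0}=\mu_i^\beta\Psi(\xi_i)-c_0I_i+o(1),\qquad
F_{i,s}=\mu_i^\beta\psi(\xi_{i,s})+o(1)\quad(1\le s\le n).
$$
Here $c_0>0$, $\Psi$ is continuous with $\Psi(0)>0$, and $\psi$ is odd and
strictly increasing. All three depend only on $K$ and $n$.
\end{Lemma}

\begin{proof}
By Proposition \ref{Perr}, $\eps^{-1}|E_iZ_s|\le C\br z^{\beta-2n}$, which is
integrable because $\beta<n$. The two main terms of \eqref{limit}, multiplied
by $Z_s$, obey the same bound. So we may integrate \eqref{limit} against $Z_s$.

For $s\ge1$ we have $\int U^{p-1}Z_s=0$ by oddness. An integration by parts
gives $\int K_0(z+\xi)U^pZ_s=a_s\psi(\xi_s)$, where
$$
\psi(t)=\frac{\beta}{p+1}\int|z_1+t|^{\beta-2}(z_1+t)\,U^{p+1}dz .
$$
This function is odd and strictly increasing.

For $s=0$ we use the identities
$$
pU^{p-1}Z_0=\operatorname{div}(zU^p)-\alpha U^p,\qquad
(p+1)U^pZ_0=\operatorname{div}(zU^{p+1}).
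$$
The first gives $c_0=\kappa\alpha\int U^p$. By the second, the function
$\Psi(\xi)=\int K_0(z+\xi)U^pZ_0$ satisfies
\[
\Psi(0)=-\frac{\beta}{p+1}\Big(\sum_{s=1}^na_s\Big)\int|z_1|^\beta U^{p+1}>0.
\qedhere
\]
\end{proof}

\begin{Lemma}\label{Lsign}
One can choose $\mu_\pm$ and $\rho$, depending only on $K,n,D$, so that for
large $l$ every configuration satisfies
$$
\pm F_{i,0}>0\ \mbox{ if }\mu_i=\mu_\pm,\qquad
\pm F_{i,s}>0\ \mbox{ if }\xi_{i,s}=\pm\rho\quad(1\le s\le n).
$$
\end{Lemma}

\begin{proof}
Choose $\rho$ so that $\frac12\Psi(0)\le\Psi\le2\Psi(0)$ on $[-\rho,\rho]^n$.
Let $A$ be the sum of $|j|^{2-n}$ over $\Z^k\setminus\{0\}$. If $\mu_i=\mu_+$,
then $I_i\le A\mu_+^{n-2}$. If $\mu_i=\mu_-$, then
$I_i\ge D^{2-n}\mu_-^{n-2}$ by admissibility. Since $\beta>n-2$, we can take
$\mu_+$ so large and $\mu_-$ so small that
$$
\tfrac12\Psi(0)\mu_+^\beta>c_0A\mu_+^{n-2},\qquad
2\Psi(0)\mu_-^\beta<c_0D^{2-n}\mu_-^{n-2}.
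$$
As $\pm\psi(\pm\rho)>0$, all the signs follow from Lemma \ref{Lexp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
{\bf Step 1.} {\em A compact convex set.} By Lemma \ref{LA1},
$Gg\le C\eps\br z^{\beta-n}$. Since $\beta>2$ and $q>n$, we also have
$\int g\le C\lambda^{-2}$, so $Gg\le C\lambda^{-2}|z|^{2-n}$ by
\eqref{newton}. Thus $Gg\le Cw$.

Let $T$ be the operator of Lemma \ref{LA2}, and let $\mathcal B$ be the closure
in $\mathcal C_0$ of
$$
\{TGf:\ f\mbox{ measurable},\ |f|\le C_*g\}.
$$
This set is convex, and it is compact by Lemma \ref{LA1}. We apply Lemma
\ref{LA2}(i) to each of the two entries of $w$, with $b=n-\beta$ and $b=n-2$.
For large $l$ this gives
\begin{equation}\label{B}
|\phi|\le Cw\le\lambda w\qquad\mbox{for all }\phi\in\mathcal B .
\end{equation}
So $\mathcal X=(\mathcal R\times\mathcal B)^Y$ consists of configurations. In
the product topology it is a compact, convex, metrizable subset of the locally
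convex space $(\R^{n+1}\times\mathcal C_0)^Y$.

\medskip\noindent
{\bf Step 2.} {\em A fixed point.} Let $\pi:\R^{n+1}\to\mathcal R$ be the
nearest point projection, which truncates each coordinate. By Proposition
\ref{Perr}, the rule
$$
(\mu_i,\xi_i)\mapsto\pi\big((\mu_i,\xi_i)-F_i\big),\qquad
\phi_i\mapsto TGE_i\qquad(i\in Y)
$$
maps $\mathcal X$ into itself. To see that it is continuous, take a sequence in
$\mathcal X$ converging in every coordinate. By the bound \eqref{ui}, each
$h_i$ converges pointwise. Hence each $E_i$ converges almost everywhere, and it
is dominated by $C_*g$. So $F_i$ converges, and $GE_i$ converges in
$\mathcal C_0$ by Lemma \ref{LA1}. By the Schauder--Tychonoff theorem, a
continuous self-map of a nonempty compact convex set in a Hausdorff locally
convex space has a fixed point.

\medskip\noindent
{\bf Step 3.} {\em Conclusion.} At a fixed point no $(\mu_i,\xi_i)$ lies on a
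face of $\mathcal R$, because by Lemma \ref{Lsign} the map would move it off
that face. So each $(\mu_i,\xi_i)$ is interior, which forces $F_i=0$. By Lemma
\ref{LA2}(ii), $\phi_i=TGE_i$ then solves \eqref{one}. Therefore
$u=S_\lambda^{-1}v$ is a $C^2$ solution of \eqref{eq}.

Estimate \eqref{main} follows from \eqref{B}, and
$1/\mu_+<\Lambda_i<1/\mu_-$. Finally, $F_i=0$ and Lemma \ref{Lexp} give
$\psi(\xi_{i,s})=o(1)$. Hence $P^i-X^i=\mu_i\xi_i\to0$, uniformly in $i$
and $Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $t_j=\br{y-X^j}/\lambda$. After cancelling a factor $\lambda^{-n}$, we see
from \eqref{main} that it suffices to prove
$$
\sum_j\min\{t_j^{\beta-n},t_j^{2-n}\}\le C\gamma(y)\sum_jt_j^{-\alpha-\tau}.
$$
If all $t_j\ge1$, then $\gamma(y)=1$, and the inequality holds term by term
because $\alpha+\tau\le n-2$. If some $t_i<1$, then $\gamma(y)=t_i^{\tau-1}$,
and $\sum_{j\ne i}t_j^{2-n}\le C$ by \eqref{sum}. The left side is then at most
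$Ct_i^{\beta-n}\le Ct_i^{-n/2}=C\gamma(y)t_i^{-\alpha-\tau}$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

We first exclude a lattice of bumps each of which carries a definite mass. This
needs no flatness of $K$.

\begin{Lemma}\label{Lmass}
Let $n\ge3$, $\alpha\le k\le n$ and $\inf K>0$. Then every $C^2$ solution of
\eqref{eq} satisfies $\inf_{x\in\R^k_k}\int_{B_R(x)}u^p=0$ for every $R>0$.
\end{Lemma}

\begin{proof}
Subtracting from $u(x)$ the mean of $u$ over $\partial B_{2r}(x)$, which is
positive, we find
\begin{equation}\label{lower}
u(x)\ge\int_0^{2r}\frac1{|\partial B_s|}\int_{B_s(x)}Ku^p\,ds
\ge cr^{2-n}\int_{B_r(x)}u^p .
\end{equation}
Let $M(r)=\int_{B_r(0)}u^p$. By \eqref{lower} with radius $2r$, we have
$u\ge cr^{2-n}M(r)$ in $B_r(0)$. Hence $M(r)\ge cr^{-2}M(r)^p$, that is,
\begin{equation}\label{upper}
M(r)\le Cr^\alpha .
\end{equation}

Suppose the infimum is positive. For $y\in\R^k_k$ and $r\ge R$, the ball
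$B_r(y)$ contains at least $cr^k$ disjoint balls of radius $R$ centered on
$\R^k_k$. So $\int_{B_r(y)}u^p\ge cr^k$, and \eqref{upper} forces $k=\alpha$.
Now let $x=(y,z)\in\R^k_k\times\R^{n-k}$ with $|z|\ge R$. Since
$B_{2|z|}(x)\supset B_{|z|}(y)$, \eqref{lower} gives
$u(x)\ge c|z|^{2-n+k}=c|z|^{-\alpha}$. As $\alpha p=n-k$, we obtain
$$
M(2r)\ge cr^k\int_{R<|z|<r}|z|^{k-n}dz\ge cr^\alpha\log(r/R).
$$
For large $r$ this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Suppose the infimum in \eqref{bumps} exceeds some $\delta>0$. We claim that $u$
is bounded on the $2R$-neighborhood of $\R^k_\nu$. If not, there are
$x_j'\in\R^k_\nu$ and $x_j\in B_{2R}(x_j')$ with $u(x_j)\to\infty$. Choose
$y_j\in B_R(x_j'+4Re_1)$ with $u(y_j)>\delta$. Then $R\le|y_j-x_j|\le7R$. But by
Proposition \ref{PB}, a subsequence of $u(x_j+\cdot)$ tends to zero locally
uniformly in $\R^n\setminus\{0\}$. This contradiction proves the claim.

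Harnack's inequality for $-\Delta u=(Ku^{p-1})u$ now gives $u\ge c>0$ on
$B_R(x)$, uniformly in $x\in\R^k_\nu$. Since $\R^k_k\subset\R^k_\nu$, this
contradicts Lemma \ref{Lmass}.
\end{proof}

\appendix

\section{Linear theory for one bubble}\label{AA}

The two lemmas here are standard. We assume $n\ge5$. For radial $f\ge0$,
Newton's theorem states that
\begin{equation}\label{newton}
Gf(z)=c_n\int_{\R^n}\frac{f(x)\,dx}{\max\{|x|,|z|\}^{n-2}}.
\end{equation}

\begin{Lemma}\label{LA1}
Let $b>0$, $b\ne n-2$. The potentials of the measurable functions with
$|f|\le\br z^{-b-2}$ satisfy $|Gf|\le C_b\br z^{-\min\{b,n-2\}}$ and form a
precompact subset of $\mathcal C_0$. If such functions $f_m$ converge almost
everywhere to $f$, then $Gf_m\to Gf$ in $\mathcal C_0$.
\end{Lemma}

\begin{proof}
For the bound, apply \eqref{newton} to $\br z^{-b-2}$. Also
$|\nabla Gf(z)|\le C\int|z-x|^{1-n}\br x^{-2}dx\le C$, so the Arzel\`a--Ascoli
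theorem gives precompactness. Finally $Gf_m\to Gf$ pointwise by dominated
convergence, and hence uniformly by precompactness.
\end{proof}

We use the nondegeneracy of $U$ \cite{R,BE}: {\em every solution of
$-\Delta\phi=pU^{p-1}\phi$ with $\phi\in L^{\frac{2n}{n-2}}(\R^n)$ and
$\nabla\phi\in L^2(\R^n)$ lies in the span $\mathcal Z$ of the functions
\eqref{Z}.}

\begin{Lemma}\label{LA2}
There is a bounded linear operator $T$ on $\mathcal C_0$, depending only on
$n$, with the following properties for $0<b\le n-2$.
\begin{enumerate}
\item[(i)] If $|f|\le\br z^{-b}$, then $|Tf|\le C_b\br z^{-b}$.
\item[(ii)] If $|E|\le C\br z^{-b-2}$ and $\int EZ_s=0$ for $0\le s\le n$, then
$\phi=TGE$ solves $\phi-G(pU^{p-1}\phi)=GE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal A\phi=G(pU^{p-1}\phi)$. Since $U^{p-1}\le C\br z^{-4}$, Lemma
\ref{LA1} shows that $\mathcal A$ is compact on $\mathcal C_0$ and that, for
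$a\ge0$,
\begin{equation}\label{gain}
|\phi|\le\br z^{-a}\quad\Longrightarrow\quad
|\mathcal A\phi|\le C_a\br z^{-\min\{a+1,n-2\}}.
\end{equation}
If $\phi=\mathcal A\phi$, iterating \eqref{gain} gives $|\phi|\le CU$. Then
$U^{p-1}\phi\in L^{\frac{2n}{n+2}}$, so $\nabla\phi\in L^2$ and
$\phi\in\mathcal Z$. Conversely $\mathcal AZ_s=Z_s$, because the difference is
harmonic and vanishes at infinity. Thus $\ker(I-\mathcal A)=\mathcal Z$.

Let $\mathcal E=\{f\in\mathcal C_0:\int U^{p-1}Z_sf=0\mbox{ for all }s\}$. Then
$\mathcal C_0=\mathcal Z\oplus\mathcal E$; let $\Pi$ be the corresponding
projection onto $\mathcal E$. By Fubini's theorem and $\mathcal AZ_s=Z_s$,
\begin{equation}\label{fubini}
\int pU^{p-1}Z_s\,GE=\int Z_sE\qquad\mbox{if }|E|\le C\br z^{-b-2}.
\end{equation}
Taking $E=pU^{p-1}\phi$ shows that $I-\mathcal A$ maps into $\mathcal E$. It is
injective on $\mathcal E$, hence invertible on $\mathcal E$ by the Fredholm
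alternative. Put $T=((I-\mathcal A)|_{\mathcal E})^{-1}\Pi$.

In (ii), \eqref{fubini} gives $GE\in\mathcal E$, and the claim follows. In (i),
$\phi=Tf$ satisfies $|\phi|\le C$ and $\phi=\Pi f+\mathcal A\phi$, where
$|\Pi f|\le C\br z^{-b}$. Applying \eqref{gain} at most $n-2$ times gives the
claim.
\end{proof}

\section{Blow up occurs at one point only}\label{AB}

Let $n\ge3$, let $K$ be as in Theorem \ref{T3}, and let $u$ be a $C^2$ solution
of \eqref{eq}.

\begin{Proposition}\label{PB}
If $u(x_j)\to\infty$, then a subsequence of $u(x_j+\cdot)$ tends to zero
locally uniformly in $\R^n\setminus\{0\}$.
\end{Proposition}

We use only (H1), the boundedness of $\nabla K$, and the inequality
\begin{equation}\label{flat}
|\nabla K(x')-\nabla K(x)|\le\tfrac12|\nabla K(x)|+\eta(|x'-x|)
\qquad\mbox{for }|x'-x|\le1,
\end{equation}
where $\eta$ is nondecreasing and $\eta(r)=o(r^{n-3})$ as $r\to0$. Let us check
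\eqref{flat}. If $\beta<2$, then $n=3$, and it follows from the uniform
continuity of $\nabla K$. If $\beta\ge2$, let $M$ be the supremum of
$|\nabla K-\nabla K(x)|$ on $B_r(x)$. Condition $(*)_\beta$ with $s=2$ and
Young's inequality give
$$
M\le Cr\big(|\nabla K(x)|+M\big)^{\frac{\beta-2}{\beta-1}}
\le\tfrac13\big(|\nabla K(x)|+M\big)+Cr^{\beta-1}.
$$
So \eqref{flat} holds with $\eta(r)=Cr^{\beta-1}$.

A {\em rescaling} of $u$ is a function $v=d^\alpha u(x_0+d\,\cdot)$ with
$0<d\le1$. It solves \eqref{eq} with coefficient $K(x_0+d\,\cdot)$, which obeys
the same bounds and \eqref{flat} with the same $\eta$. We write $B_r=B_r(0)$,
and $\bar v(r)$ for the mean of $v$ over $\partial B_r$.

\begin{Lemma}\label{LB1}
Let $v_j$ be rescalings of $u$ such that $v_j(0)\to\infty$ and, for some $N$,
$v_j(x)\le\min\{v_j(0),N|x|^{-\alpha}\}$ in $B_2$. Then along a subsequence
$\bar v_j(1)\to0$ and
$$
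v_j/\bar v_j(1)\to|x|^{2-n}+h\qquad\mbox{in }C^1_{loc}(B_2\setminus\{0\}),
$$
where $h$ is harmonic in $B_2$ and $h(0)=0$.
\end{Lemma}

\begin{proof}
We pass to subsequences freely.

\medskip\noindent
{\bf Step 1.} {\em Choice of a radius.} Let $\mu_j=v_j(0)^{-1/\alpha}$. By
elliptic estimates and the classification \eqref{bubble},
$\mu_j^\alpha v_j(\mu_j\cdot)$ converges in $C^1_{loc}(\R^n)$ to a positive
multiple $V$ of a bubble. Let $t_j$ be the minimum of $r^\alpha\bar v_j(r)$ on
$[\mu_j,1]$, attained at $r_j$. Since $r^\alpha\bar V(r)$ is positive and tends
to zero at infinity, $t_j\to0$ and $r_j>\mu_j$ for large $j$.

Dropping the index, write $t=t_j$ and $v=r_j^\alpha v_j(r_j\cdot)$, and let $K$
denote the coefficient in the equation of $v$. Then
$$
\bar v(1)=t,\qquad v\le N|x|^{-\alpha}\ \mbox{ in }B_2,\qquad
\int_{B_1}v^{p+1}\ge\int_{B_{\mu_j}}v_j^{p+1}\ge c>0 .
$$
As $Kv^{p-1}\le C|x|^{-2}$ in $B_2$, Harnack's inequality shows that
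$v(x)\le C\bar v(|x|)$ in $B_1$ and that $v/t$ is locally bounded in
$B_2\setminus\{0\}$. Since $t\to0$, $v/t$ converges in
$C^1_{loc}(B_2\setminus\{0\})$ to a nonnegative harmonic function $H$. By
B\^ocher's theorem, $H=a|x|^{2-n}+h$ with $h$ harmonic in $B_2$. Thus
$\bar H(r)=ar^{2-n}+h(0)$, and $a+h(0)=1$. By the choice of $r_j$,
$$
\alpha(h(0)-a)=(r^\alpha\bar H)'(1)\le0,
$$
with equality if $r_j<1$ for infinitely many $j$. It is therefore enough to
prove that $a\,h(0)=0$. For then $h(0)=0$ and $a=1$, so $r_j=1$ for large $j$,
and the lemma follows.

\medskip\noindent
{\bf Step 2.} {\em Moment bounds.} The function $\bar v(|x|)$ is positive and
superharmonic on all of $\R^n$. Comparing it with $\bar v(r)(r/|x|)^{n-2}$
outside $B_r$ gives $r^{n-2}\bar v(r)\le t$ for $r\le1$. Hence
\begin{equation}\label{decay}
v(x)\le Ct|x|^{2-n}\qquad\mbox{in }B_1 .
\end{equation}
Also $\int_{B_1}Kv^p=-\int_{\partial B_1}\partial_rv\le Ct$. So the measure
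$dm=v^{p+1}dx$ on $B_1$ satisfies
$$
\int|x|^{n-2}dm\le Ct^2,\qquad
m(B_1\setminus B_r)\le C_rt^{p+1}=o(t^2)\quad\mbox{for fixed }r>0 .
$$
Since $r\eta(r)=o(r^{n-2})$ and $m(B_1)\ge c$, it follows that
\begin{equation}\label{moments}
\int|x|\,\eta(|x|)\,dm=o(t^2),\qquad
\delta:=\frac1{m(B_1)}\int|x|\,dm\to0 .
\end{equation}

\medskip\noindent
{\bf Step 3.} {\em The Pohozaev identities.} The vector field
$$
J(v)=(x\cdot\nabla v+\alpha v)\nabla v-\tfrac12|\nabla v|^2x
$$
has divergence $(x\cdot\nabla v+\alpha v)\Delta v$. Multiplying the equation by
$\nabla v$ and by $x\cdot\nabla v+\alpha v$, and integrating over $B_1$, we get
\begin{align}
\frac1{p+1}\int\nabla K\,dm&=\int_{\partial B_1}
\Big(\partial_rv\,\nabla v-\frac{|\nabla v|^2}2x+\frac{Kv^{p+1}}{p+1}x\Big),
\label{P1}\\
\frac1{p+1}\int x\cdot\nabla K\,dm&=\int_{\partial B_1}
\Big(x\cdot J(v)+\frac{Kv^{p+1}}{p+1}\Big).\label{P2}
\end{align}
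The right side of \eqref{P1} is $O(t^2)$, so \eqref{flat} gives
$$
\tfrac12|\nabla K(0)|\,m(B_1)\le Ct^2+\int\eta(|x|)\,dm .
$$
Multiply this by $\delta$. As $\eta$ is nondecreasing, Chebyshev's integral
inequality gives $\delta\int\eta(|x|)\,dm\le\int|x|\eta(|x|)\,dm$. Hence
$|\nabla K(0)|\int|x|\,dm=o(t^2)$ by \eqref{moments}. By \eqref{flat} and
\eqref{moments} again, the left side of \eqref{P2} is $o(t^2)$.

Dividing \eqref{P2} by $t^2$ and passing to the limit, we find that $J(H)$ has
zero flux through $\partial B_1$. Being divergence free, it has zero flux
through $\partial B_r$ for every $r<1$. Its normal component there is
$-2\alpha^2a\,h(0)r^{1-n}+O(r^{2-n})$. Letting $r\to0$ gives $a\,h(0)=0$.
\end{proof}

\begin{Lemma}\label{LB2}
Let $v_j$ be rescalings of $u$. Suppose that for some $N>0$, $\rho\in(0,1]$ and
$R_j\to\infty$,
\begin{equation}\label{pair}
|x-y|^\alpha\min\{v_j(x),v_j(y)\}\le N\qquad
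\mbox{if }x,y\in B_{R_j},\ |x-y|\le\rho .
\end{equation}
Then either $\{v_j\}$ is locally uniformly bounded, or a subsequence tends to
zero locally uniformly outside a single point.
\end{Lemma}

\begin{proof}
Suppose the first alternative fails. Pass to a subsequence such that
$\sup_Bv_j$ has a limit in $[0,\infty]$ for every open ball $B$ with rational
center and radius, the limit being infinite for some $B$. Let $S$ be the set of
points $z$ such that the limit is infinite whenever $z\in B$. Then $S$ is
nonempty by compactness, $\{v_j\}$ is locally bounded off $S$, and by
\eqref{pair} the points of $S$ are at least $\rho$ apart.

For $z\in S$ let $z_j$ be a maximum point of $v_j$ on
$\overline{B_{\rho/2}(z)}$. Then $z_j\to z$, and by \eqref{pair}, Lemma
\ref{LB1} applies to $(\rho/5)^\alpha v_j(z_j+\rho x/5)$. Fix $x_0\notin S$.
That lemma and Harnack's inequality on the connected set $\R^n\setminus S$ show
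that, along a subsequence, $v_j\to0$ and $v_j/v_j(x_0)\to H$ locally uniformly
there, with $H$ positive and harmonic. The lemma also shows that for every
$z\in S$,
$$
H=a_z|x-z|^{2-n}+h_z,\qquad a_z>0,\qquad h_z\mbox{ harmonic near }z,\qquad
h_z(z)=0 .
$$
Fix $z\in S$. The function $h_z$ tends to $+\infty$ at all other points of $S$,
is harmonic elsewhere, and has $\liminf_{|x|\to\infty}h_z\ge0$. By the minimum
principle $h_z\ge0$. Since $h_z(z)=0$, it vanishes identically. Hence
$S=\{z\}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{PB}]
Fix $N>\kappa(\inf K)^{-\alpha/2}$. Call $(x,y)$ a {\em large pair}, of length
$|x-y|$, if
$$
|x-y|^\alpha\min\{u(x),u(y)\}\ge N .
$$
It suffices to show that the lengths of large pairs are bounded away from zero.
For then Lemma \ref{LB2} applies to $u(x_j+\cdot)$, and the exceptional point
must be $0$.

Suppose instead that for each $j$ there is a large pair $(x,y)$ of length
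$d<1/j$. If $B_{jd}(x)$ contains a large pair of length at most $d/2$, replace
$(x,y)$ by that pair and repeat. The lengths decrease geometrically, so all
these pairs stay in a bounded set. There $u$ is bounded, so the lengths are
bounded below and the process stops. Let $(x_j',y_j')$ be the last pair and
$d_j\to0$ its length.

The rescalings $v_j=d_j^\alpha u(x_j'+d_j\cdot)$ satisfy \eqref{pair} with
$\rho=\frac12$ and $R_j=j$. Moreover $v_j\ge N$ at $0$ and at the unit vector
$(y_j'-x_j')/d_j$, which we may assume converges to some $e$. This excludes the
second alternative of Lemma \ref{LB2}. So a subsequence converges locally
uniformly to a positive solution of $-\Delta V=cV^p$, where $c\ge\inf K$ is a
constant, and $V(0),V(e)\ge N$. By \eqref{bubble},
$$
V(x)=c^{-\alpha/2}\sigma_{P,\Lambda}(x)\le\kappa c^{-\alpha/2}(2|x-P|)^{-\alpha}.
$$
One of the points $0$ and $e$ is at distance at least $\frac12$ from $P$, and
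there $V<N$. This is a contradiction.
\end{proof}

\end{document}
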